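\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption*}{Assumption}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\CP}{\mathcal P}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Id}{Id}

\title[Rationality of representation varieties]{Rationality of $\SL_n$-representation varieties of surfaces in every rank $n\geq 3$}
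\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\geq 3$ the variety of homomorphisms from the fundamental group of a closed orientable surface to $\SL_n$ is rational over the prime field, provided the genus is at least $(k-1)(n-1)$, where $k$ is the smallest prime factor of $n-1$. For each $n\geq 3$ this settles, in all but finitely many genera, a problem left open by Rapinchuk, Benyash-Krivetz and Chernousov, who proved rationality for $\GL_n$. In the same range, every fiber of the product of commutators is rational over its field of definition. We cut $n-1$ spheres with $k$ holes out of the surface. On each of them, $k$ Krylov subspaces meet in a line, and this line fixes the gauge. The surface relation then becomes a linear system, and the determinant conditions become homogeneous equations between resultants. Each sphere supplies one scaling parameter which these equations do not see, and the $n-1$ parameters are enough to solve the linear system. We deduce rationality for non-orientable surfaces and for Fuchsian groups of large genus.
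\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Representation varieties}
Fix a field $K$ and write $G=\SL_n$. For a positive integer $g$ and a matrix $c\in G(K)$, put
\[
R_g(c)=\left\{(\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g)\in G^{2g}\;:\;[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]=c\right\},
\]
where $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. When $c=\Id$, this is the \emph{representation variety} $\Hom(\pi_1\Sigma_g,\SL_n)$ of the closed orientable surface $\Sigma_g$ of genus $g$. Its quotient by conjugation is the character variety. The other scalar matrices $c$ lead to the twisted character varieties. We are interested in whether $R_g(c)$ is \emph{rational} over $K$, that is, whether the general solution of the surface relation has a one-to-one parametrization by rational functions.

The smallest case already shows that the answer can be negative. Take $n=2$, $g=1$, and let $c$ be a non-central semisimple matrix of trace $\tau$ over a field of characteristic different from $2$. Bandman, Kunyavski\u\i{} and Skorobogatov \cite{BKS} showed that $R_1(c)$ is birational to the following conic bundle over the Markoff surface:
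\[
s^2+t^2+u^2-stu=\tau+2,\qquad y^2-(\tau-2)x^2=s^2-4.
\]
They also showed that it is $K$-rational if and only if $\tau-2$ or $\tau^2-4$ is a square in $K$.

\subsection{Rationality}
In \cite{RBC}, Rapinchuk, Benyash-Krivetz and Chernousov proved that the variety $\Hom(\pi_1\Sigma_g,\GL_n)$ is absolutely irreducible and rational over $\BQ$. For non-orientable surfaces, all components of the $\GL_n$-representation variety are rational over $\BQ$ by \cite{BC}. Over $\BC$, irreducibility of $\Hom(\pi_1\Sigma_g,\SL_n)$ for $g\geq 2$ is a special case of a theorem of Li \cite{Li}.

The surface relation says that one of the generators conjugates two matrices built from the other generators. In $\GL_n$, the conjugating matrices form an open subset of a vector space. In $\SL_n$, they form a torsor under the norm one torus of a field extension of degree $n$, and this torsor need not be trivial. For $\SL_n$, the paper \cite{RBC} obtains unirationality and leaves rationality open. To our knowledge, no stronger statement for $n\geq 3$, $g\geq 2$ has been published since. Rationality of $R_1(c)$ over the field of definition of a generic $c$ would be sufficient. The question about rationality of commutator varieties raised in \cite[p.~50]{RBC} was answered negatively for $\SL_2$ by the example above.

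\subsection{Cutting along several curves}
Our approach is to treat the determinants of several generators together. We illustrate it for $n=4$, $g=6$. The surface $\Sigma_6$ is obtained from a sphere with $9$ holes by attaching $3$ pairs of pants. Let $a_1,\ldots,a_9$ be the monodromies around the holes, and let $v\in K^4$ be a fixed vector. Each hole carries the hyperplane
\[
\Span(v,a_iv,a_i^2v).
\]
Inside a pair of pants, the three hyperplanes coming from its boundary meet in a line. We use a vector in this line to choose a basis there. After that, the gluing along the $i$-th curve is encoded by a quadratic polynomial $z_iA_i(x)$, where $A_i$ is monic.

Let $f_i$ be the characteristic polynomial of $a_i$. The nine polynomials $f_i$ have $27$ free coefficients. In suitable coordinates, each pair of pants imposes $3$ linear equations on them. The solutions of these $9$ equations are freely parametrized by the $18$ coefficients of the remainders
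\[
r_i=f_i \bmod A_i.
\]
Two kinds of conditions are left:
\begin{enumerate}
\item The sphere with $9$ holes imposes $3$ inhomogeneous linear equations on the $r_i$.
\item In each pair of pants, the three gluing matrices must have the same determinant. Up to a factor independent of $r_i$, the $i$-th determinant is the resultant of $A_i$ and $r_i$.
\end{enumerate}
Since all the $A_i$ have the same degree, (2) is unchanged when the three remainders belonging to one pair of pants are multiplied by a common scalar. So there are $3$ scalars at our disposal, and we spend them on solving (1). Finally, (2) is solved with the Euclidean algorithm, which makes each resultant a monomial.

In general, we write $n-1=kd$ and attach $n-1$ spheres with $k$ holes. The hyperplanes are replaced by $k$ subspaces of codimension $d$. For odd $n$ one can take $k=2$, so that the attached pieces are cylinders. For even $n$, and in particular for powers of $2$, the construction requires $k\geq 3$.

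Several ingredients are known. Linearity of the characteristic polynomial under changes of rank one is used in \cite{RBC}. The form in which we need it (Lemma \ref{lem:transvections}) is the pole placement principle of linear control theory. Passing unipotent factors from one letter of the surface relation to the next is a technique of Mellit \cite[Section 7]{Mel}. In that paper the leftover factor is absorbed by a puncture whose monodromy has distinct eigenvalues. Here there is no such puncture, and the leftover factor produces the equations (1).

\subsection{Main results}
For $n\geq 3$ let $k$ be the smallest prime factor of $n-1$, and put
\[
g_0(n)=(k-1)(n-1).
\]
Thus $g_0(n)=n-1$ for odd $n$, $g_0(4)=6$, $g_0(16)=30$, and always $g_0(n)\leq (n-1)(n-2)$. In Sections \ref{sec:cutting} and \ref{sec:solving} we prove

\begin{thm}\label{thm:main}
Let $K$ be any field, let $n\geq 3$ and $g\geq g_0(n)$. For every $c\in\SL_n(K)$, the variety $R_g(c)$ is $K$-rational of dimension $(2g-1)(n^2-1)$. In particular, $\Hom(\pi_1\Sigma_g,\SL_n)$ is rational over the prime field.
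\end{thm}

Since $K$ is arbitrary, $c$ can be the generic point of any subvariety of $G$. This is exploited in Section \ref{sec:other}, where we obtain

\begin{cor}\label{cor:other}
Let $n\geq 3$ and $g\geq g_0(n)$.
\begin{enumerate}
\item The product of $g$ commutators $\SL_n^{2g}\to\SL_n$ is birationally equivalent over $\SL_n$ to the projection $\SL_n\times\BA^{(2g-1)(n^2-1)}\to\SL_n$.
\item If $\Gamma$ is the fundamental group of the connected sum of more than $2g_0(n)$ real projective planes, then $\Hom(\Gamma,\SL_n)$ is rational over any field.
\item If $\Gamma$ is a cocompact orientation-preserving Fuchsian group of genus $g$, then every irreducible component of $\Hom(\Gamma,\SL_n(\BC))$ is rational.
\end{enumerate}
\end{cor}

We have $g_0(3)=2$, and the torus is easy to treat directly (Proposition \ref{prop:torus}). So in rank $3$ the answer is complete:

\begin{cor}\label{cor:rank 3}
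The variety $\Hom(\pi_1\Sigma_g,\SL_3)$ is rational over any field for every $g\geq 1$.
\end{cor}

Our results do not cover the whole problem. We prove nothing about rationality of $\Hom(\pi_1\Sigma_g,\SL_n)$ when $n=2$ and $g\geq 2$, or when $n\geq 4$ and $2\leq g<g_0(n)$. See Remark \ref{rem:limits}.

\section{Generalities}

\subsection{Conventions}
We call a $K$-scheme of finite type \emph{rational} if it is geometrically irreducible and has a non-empty open subscheme isomorphic over $K$ to an open subscheme of an affine space. Schemes will be described by their points. Each isomorphism below is given in both directions by regular formulas with coefficients in $K$, so it is an isomorphism of schemes in every characteristic. Open conditions and their non-emptiness are tested on $\bar K$-points.

The space of polynomials of degree less than $l$ is denoted by $K[x]_{<l}$.

\subsection{Irreducibility}
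The following is obtained by the counting method of Liebeck and Shalev \cite{LS}. We include the argument because we need it for every field and every $c$.

\begin{prop}\label{prop:irreducible}
Let $n\geq 3$, $g\geq 2$. For any field $K$ and any $c\in G(K)$, the scheme $R_g(c)$ is geometrically irreducible of dimension $(2g-1)(n^2-1)$. The product of commutators $\mu:G^{2g}\to G$ is flat.
\end{prop}
\begin{proof}
First let $K=\BF_q$. By the formula of Frobenius,
\[
|R_g(c)(\BF_q)|=|G(\BF_q)|^{2g-1}\sum_{\psi}\frac{\psi(c^{-1})}{\psi(1)^{2g-1}},
\]
where $\psi$ runs over the irreducible characters of $G(\BF_q)$.

Let $U\cong\BF_q^{n-1}$ be the group of unipotent matrices which differ from $\Id$ only in the last row. Its conjugates generate $G(\BF_q)$, so it acts non-trivially in every non-trivial irreducible representation. The subgroup $\SL_{n-1}(\BF_q)$ normalizes $U$ and permutes its non-trivial characters transitively. Hence $\psi(1)\geq q^{n-1}-1$ for $\psi\neq 1$.

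The number of conjugacy classes is $O(q^{n-1})$, with a constant depending only on $n$. Indeed, there are $q^{n-1}$ characteristic polynomials, each of them belongs to a bounded number of $\GL_n(\BF_q)$-classes, and each such class splits into at most $n$ classes in $G(\BF_q)$. Using $|\psi(c^{-1})|\leq\psi(1)$ and $g\geq 2$, we see that the sum over $\psi$ is $1+O(q^{-(n-1)})$.

Apply this to all finite extensions of $\BF_q$. By the Lang--Weil estimate \cite{LW}, $R_g(c)$ has dimension $(2g-1)\dim G$ and has exactly one geometric component of this dimension. A fiber of a morphism between the smooth varieties $G^{2g}$ and $G$ has no components of smaller dimension. So the first claim holds for finite fields.

Now view $\mu$ as a morphism of schemes over $\BZ$. The set of points of $G_\BZ$ whose fiber is geometrically irreducible of the required dimension is constructible (\cite[\S 9]{EGA}, in particular 9.7.7). It contains all closed points, so it is the whole of $G_\BZ$. Finally, a morphism of smooth varieties all of whose fibers have the expected dimension is flat.
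\end{proof}

So it will be enough to exhibit one non-empty open subset of $R_g(c)$ which is open in an affine space.

\subsection{Resultants}
Let $A$ be a monic polynomial of degree $l\geq 1$. For a polynomial $f$ we denote by $\Nm_A(f)$ the determinant of multiplication by $f$ on $K[x]/(A)$. It is the product of the values of $f$ at the roots of $A$. It depends only on $f\bmod A$, and satisfies
\begin{equation}\label{eq:resultant}
\Nm_A(tf)=t^l\Nm_A(f),\qquad \Nm_A(B)=(-1)^{l\deg B}\Nm_B(A)\quad\text{for monic $B$.}
\end{equation}

\begin{defn}
A pair $(A,\rho)$, with $A$ monic of degree $l$ and $\rho\in K[x]_{<l}$, is \emph{regular} if $\deg\rho=l-1$ and the successive remainders in the Euclidean algorithm for $A$ and $\rho$ have degrees $l-2,l-3,\ldots,0$.
\end{defn}

Regularity is an open condition. Let $A^{(l)}=A,A^{(l-1)},\ldots,A^{(0)}=1$ be the monic polynomials proportional to $A$, $\rho$ and the remainders. They are related by
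\[
A^{(1)}=x-\sigma_1,\qquad A^{(i+1)}=(x-\sigma_{i+1})A^{(i)}+\gamma_iA^{(i-1)}\quad(1\leq i<l),
\]
and $\rho=\gamma_lA^{(l-1)}$, where all $\gamma_i$ are non-zero. Conversely, these formulas produce a regular pair from any $\sigma_i$ and any non-zero $\gamma_i$. These are the classical coordinates given by the continued fraction of $\rho/A$. Since $i(i+1)$ is even, \eqref{eq:resultant} gives
\[
\Nm_{A^{(i+1)}}(A^{(i)})=\Nm_{A^{(i)}}(A^{(i+1)})=\gamma_i^{\,i}\Nm_{A^{(i)}}(A^{(i-1)}).
\]
This proves

\begin{lem}\label{lem:euclid}
The coordinates $\sigma_i,\gamma_i$ identify the variety of regular pairs with $\BA^l\times\Gm^l$. The leading coefficient of $\rho$ is $\gamma_l$, and
\[
\Nm_A(\rho)=\gamma_1\gamma_2^2\cdots\gamma_l^l.
\]
\end{lem}

What matters for us is that $\gamma_1$ occurs with exponent $1$.

\section{Cyclic vectors}

\subsection{Notations}
Let $V=K^n$ with the standard basis $e_1,\ldots,e_n$, and let $v=e_n$. Denote by $P\subset\GL_n$ the stabilizer of $v$. It is an open subset of $\BA^{n^2-n}$. Denote by $v^\perp\subset V^*$ the space of covectors vanishing on $v$. The transvections
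\[
u(\xi)=\Id+v\otimes\xi\qquad(\xi\in v^\perp)
\]
satisfy $u(\xi)u(\xi')=u(\xi+\xi')$. They form a subgroup $U\subset G$ which is normal in $P$.

The characteristic polynomial $\chi_a=\det(x-a)$ of a matrix $a\in G$ belongs to the affine space $\CP$ of monic polynomials of degree $n$ with constant term $(-1)^n$. The space of translations of $\CP$ is
\[
E=x\,K[x]_{<n-1},\qquad \dim E=n-1.
\]

\begin{defn}
A matrix $a$ is \emph{cyclic} if $D(a):=\det(v,av,\ldots,a^{n-1}v)\neq 0$.
\end{defn}

For $f\in\CP$ let $C(f)$ be the companion matrix with characteristic polynomial $f$ which sends $e_i$ to $e_{i-1}$ for $i>1$. Every cyclic $a\in G$ can be written uniquely as
\begin{equation}\label{eq:companion}
a=h\,C(f)\,h^{-1}\qquad(h\in P,\ f\in\CP),
\end{equation}
namely with $f=\chi_a$ and $he_{n-i}=a^iv$.

For $\xi\in v^\perp$ define the polynomial $\varphi_a(\xi)=\xi(\adj(x-a)v)$. Expanding at infinity, we have
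\begin{equation}\label{eq:expansion}
\frac{\varphi_a(\xi)}{\chi_a}=\sum_{i\geq 0}\xi(a^iv)\,x^{-i-1}.
\end{equation}
Since $\xi(v)=0$, the degree of $\varphi_a(\xi)$ is less than $n-1$. If $a$ is cyclic, then \eqref{eq:expansion} shows that $\varphi_a$ is injective. In this case $\xi\mapsto x\varphi_a(\xi)$ is an isomorphism $v^\perp\to E$, and we denote its inverse by
\[
\lambda_a:E\to v^\perp.
\]

\subsection{Transvections}
\begin{lem}\label{lem:transvections}
Let $a\in G$ be cyclic, let $\xi,\xi'\in v^\perp$, and let $\tilde a=u(\xi)\,a\,u(\xi')^{-1}$. Then
\[
D(\tilde a)=D(a),\qquad \lambda_{\tilde a}=\lambda_a,\qquad \lambda_a(\chi_{\tilde a}-\chi_a)=\xi'-\xi.
\]
\end{lem}
\begin{proof}
An element of $U$ has determinant $1$, fixes $v$, and fixes every covector in $v^\perp$. So conjugation by $U$ does not change $D$, $\varphi$ or $\chi$. Conjugating $\tilde a$ by $u(\xi')^{-1}$, we may assume that $\xi'=0$.

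Now $\tilde a=a+v\otimes(\xi a)$. By induction, $\tilde a^iv-a^iv$ is a linear combination of $v,\ldots,a^{i-1}v$, hence $D(\tilde a)=D(a)$. The $i$-th coordinate of $\adj(x-a)v$ is the determinant of $x-a$ with the $i$-th column replaced by $v$. It does not change when multiples of $v$ are added to the other columns, so $\varphi_{\tilde a}=\varphi_a$. Finally,
\[
\chi_{\tilde a}=\det\left(x\,u(\xi)^{-1}-a\right)=\det\left(x-a-x\,v\otimes\xi\right)=\chi_a-x\varphi_a(\xi).\qedhere
\]
\end{proof}

The map $\lambda_a$ also computes the annihilators of Krylov subspaces containing $v$:

\begin{lem}\label{lem:annihilator}
Let $a\in G$ be cyclic, and let $m+d=n-1$. Let $A$ be a polynomial of degree $m$ coprime to $\chi_a$. Then the subspace
\[
W=A(a)^{-1}\Span(v,av,\ldots,a^mv)
\]
contains $v$, and its annihilator is $W^\perp=\lambda_a\left(xA\,K[x]_{<d}\right)$.
\end{lem}
\begin{proof}
We have $v\in W$ because $\deg A=m$. Write $[F]$ for the coefficient of $x^{-1}$ in the expansion of a rational function $F$ at infinity. By \eqref{eq:expansion}, for every polynomial $p$ and every $\xi\in v^\perp$ we have
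\[
\xi(p(a)v)=\left[p\,\varphi_a(\xi)/\chi_a\right].
\]
Let $\xi=\lambda_a(xAq)$ with $\deg q<d$, so that $\varphi_a(\xi)=Aq$. An element of $W$ has the form $p(a)v$, where $Ap$ is congruent modulo $\chi_a$ to a polynomial $p'$ of degree at most $m$. Then
\[
\xi(p(a)v)=[pAq/\chi_a]=[p'q/\chi_a]=0,
\]
because $\deg p'q\leq n-2$. This gives one inclusion, and both spaces have dimension $d$.
\end{proof}

\subsection{Products of cyclic matrices}
For $N\geq 2$ and $c\in G(K)$, let
\[
M_N(c)=\{(a_1,\ldots,a_N)\in G^N\;:\;a_1\cdots a_N=c,\ \text{all $a_i$ are cyclic}\}.
\]
The equation $a_1\cdots a_N=c$ defines a copy of $G^{N-1}$, on which each $a_i$ takes all values. So $M_N(c)$ is a non-empty open subset of $G^{N-1}$. By Lemma \ref{lem:transvections}, the group $U^{N-1}$ acts on $M_N(c)$ by
\[
a_i\mapsto\tilde a_i=u(\xi_{i-1})\,a_i\,u(\xi_i)^{-1}\qquad(\xi_1,\ldots,\xi_{N-1}\in v^\perp,\quad \xi_0=\xi_N=0).
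\]
The action preserves $D(a_i)$ and $\lambda_{a_i}$, and changes the characteristic polynomials according to
\begin{equation}\label{eq:differences}
\lambda_{a_i}(\chi_{\tilde a_i}-\chi_{a_i})=\xi_i-\xi_{i-1}.
\end{equation}
The $N$ differences $\xi_i-\xi_{i-1}$ determine the element of $U^{N-1}$, and the only constraint on them is that their sum is zero.

Put $f_*=x^n+(-1)^n$ and
\[
S_N(c)=\{(s_1,\ldots,s_N)\in M_N(c)\;:\;\chi_{s_1}=\cdots=\chi_{s_{N-1}}=f_*\}.
\]
By \eqref{eq:differences}, each point of $M_N(c)$ is moved into $S_N(c)$ by a unique element of $U^{N-1}$, which depends regularly on the point. So $M_N(c)\cong U^{N-1}\times S_N(c)$. Writing $s_i=h_iC(f_*)h_i^{-1}$ for $i<N$ as in \eqref{eq:companion}, we identify $S_N(c)$ with a non-empty open subset of $P^{N-1}$. We have shown

\begin{prop}\label{prop:products}
The variety $S_N(c)$ is a non-empty open subset of an affine space. Sending $a\in M_N(c)$ to the point $s\in S_N(c)$ of its orbit and to the polynomials $f_i=\chi_{a_i}$ gives an isomorphism
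\[
M_N(c)\cong\Big\{(s,f_1,\ldots,f_N)\in S_N(c)\times\CP^N\;:\;\sum_{i=1}^N\lambda_{s_i}(f_i-\chi_{s_i})=0\Big\}.
\]
Under this isomorphism, $D(a_i)=D(s_i)$ and $\lambda_{a_i}=\lambda_{s_i}$.
\end{prop}

For $c=\Id$, the group $P$ acts on $M_N(\Id)$ by simultaneous conjugation. It preserves $S_N(\Id)$ and multiplies all the $h_i$ on the left. Since $P$ normalizes $U$, the projection $M_N(\Id)\to S_N(\Id)$ is $P$-equivariant. Let $S'_N\subset S_N(\Id)$ be defined by $h_1=\Id$, and let $M'_N\subset M_N(\Id)$ be its preimage. Then we have

\begin{prop}\label{prop:slice}
Conjugation gives an isomorphism $P\times M'_N\cong M_N(\Id)$. The variety $S'_N$ is a non-empty open subset of $P^{N-2}$. The variety $M'_N$ is described as in Proposition \ref{prop:products}, with $S'_N$ in place of $S_N(c)$.
\end{prop}

\section{Cutting the surface}\label{sec:cutting}

\subsection{Gluing data}
Until Section \ref{ssec:larger genus} we fix $c\in G(K)$ and work under the following

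\begin{assumption*}
We have $n-1=kd$ with $k\geq 2$, $d\geq 1$, and $g=(k-1)(n-1)$.
\end{assumption*}

Put
\[
m=n-1-d=(k-1)d,\qquad N=k(n-1).
\]
Note that $m\geq 1$, $N\geq 4$ and $g\geq 2$. The curves along which we cut are indexed by the set $I$ of the $N$ pairs $i=(j,e)$, where $1\leq j\leq n-1$ and $1\leq e\leq k$. We order $I$ lexicographically and write $je$ for $(j,e)$ in subscripts.

Let $Y$ be the variety of collections $(a_i,a_i',b_i)_{i\in I}$, with $a_i,a_i'\in G$ and $b_i\in\GL_n$, such that
\[
\prod_{i\in I}a_i=c,\qquad a_i=b_ia_i'b_i^{-1}\quad(i\in I),
\]
\[
a'_{j1}\cdots a'_{jk}=\Id,\qquad \det b_{j1}=\cdots=\det b_{jk}\qquad(1\leq j\leq n-1).
\]
The $a_i$ describe a local system on the central piece of the surface, the $a'_{je}$ describe a local system on the $j$-th sphere with $k$ holes, and the $b_i$ glue them together. The \emph{gauge group} $H=\GL_n^{n-1}$ acts on $Y$: the element $(h_1,\ldots,h_{n-1})$ sends
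\[
(a_{je},\,a'_{je},\,b_{je})\mapsto(a_{je},\,h_ja'_{je}h_j^{-1},\,b_{je}h_j^{-1}).
\]

\begin{prop}\label{prop:cutting}
There is an $H$-equivariant isomorphism $Y\cong H\times R_g(c)$.
\end{prop}
\begin{proof}
Clearly, $Y$ is the product of $H$ and the subvariety on which $b_{jk}=\Id$ for all $j$. On this subvariety all $b_i$ lie in $G$, and all the matrices are expressed through $a'_{je},b_{je}$ with $e<k$. The only remaining equation is $\prod a_i=c$.

Fix $j$ and drop it from the notation. Put $\pi_0=\Id$, $\pi_e=a'_1\cdots a'_e$, and
\[
\alpha_e=\pi_{e-1}b_e\pi_{e-1}^{-1},\qquad\beta_e=\pi_{e-1}a'_e\pi_{e-1}^{-1}\qquad(1\leq e<k).
\]
This substitution is an automorphism of the variety $G^{2(k-1)}$, because $\pi_e=\beta_e\cdots\beta_1$. We have $[\alpha_e,\beta_e]=\pi_{e-1}a_e\pi_e^{-1}$ and $a_k=a_k'=\pi_{k-1}^{-1}$. Therefore
\[
[\alpha_1,\beta_1]\cdots[\alpha_{k-1},\beta_{k-1}]=a_1\cdots a_k.
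\]
Doing this for all $j$ turns $\prod a_i$ into a product of $(k-1)(n-1)$ commutators of independent variables.
\end{proof}

\subsection{Fixing the gauge}
We now construct a second slice for the action of $H$, over an open subset. When $a_i$ is cyclic, the subspace
\[
W_i=b_i^{-1}\Span(v,a_iv,\ldots,a_i^mv)\subset V
\]
has codimension $d$. Since $kd=n-1$, we expect $k$ such subspaces to meet in a line. Let $Y^0\subset Y$ be the open subset defined by the following conditions:
\begin{enumerate}
\item All $a_i$ are cyclic.
\item For each $j$, the map $V\to\bigoplus_{e=1}^kV/W_{je}$ is surjective. In other words, $W_{j1}\cap\cdots\cap W_{jk}$ is a line.
\item Let $w_j$ span this line, and write $b_{je}w_j=p_{je}(a_{je})v$ with $\deg p_{je}\leq m$. Then each $p_{je}$ has degree exactly $m$ and is coprime to $\chi_{a_{je}}$.
\end{enumerate}
We will see later that $Y^0$ is not empty.

Normalize $w_j$ by requiring $p_{jk}$ to be monic. Then $w_j$ and $p_i$ are regular functions on $Y^0$. The subset $Y^0$ is $H$-invariant: the gauge group sends $W_{je}$ to $h_jW_{je}$ and $w_j$ to $h_jw_j$, and it does not change $p_i$. By Proposition \ref{prop:cutting}, $Y^0\cong H\times R^0$ for an open subset $R^0\subset R_g(c)$.

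By (3), the vector $b_{je}w_j$ generates $V$ under $a_{je}$. Hence $w_j$ generates $V$ under $a'_{je}$. So any gauge transformation which moves $w_j$ to $v$ puts $(a'_{j1},\ldots,a'_{jk})$ into $M_k(\Id)$. Such transformations exist Zariski locally and are unique up to $P$. By Proposition \ref{prop:slice}, exactly one of them puts this tuple into $M'_k$. Therefore $Y^0\cong H\times Z$, where
\[
Z=\{y\in Y^0\;:\;w_j=v,\ (a'_{j1},\ldots,a'_{jk})\in M'_k\ \text{for all $j$}\}.
\]
Comparing the two slices, we obtain

\begin{prop}\label{prop:open subset}
The variety $Z$ is isomorphic to the open subset $R^0\subset R_g(c)$.
\end{prop}

\subsection{Equations}
Abbreviate $S=S_N(c)$ and $S'=(S'_k)^{n-1}$. Given points $s=(s_i)_{i\in I}\in S$ and $s'=(s'_i)_{i\in I}\in S'$, we write
\[
\lambda_i=\lambda_{s_i},\qquad\lambda'_i=\lambda_{s'_i},\qquad\delta_i=D(s_i)/D(s'_i).
\]

\begin{prop}\label{prop:equations}
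The variety $Z$ is isomorphic to the variety of the following data: points $s\in S$ and $s'\in S'$, and for each $i\in I$ a polynomial $f_i\in\CP$, a monic polynomial $A_i$ of degree $m$, and a scalar $z_i\in\Gm$, with $z_{jk}=1$ for all $j$. The data are required to satisfy
\begin{equation}\label{eq:central}
\sum_{i\in I}\lambda_i(f_i-\chi_{s_i})=0,
\end{equation}
and, for each $j$,
\begin{equation}\label{eq:outer}
\sum_{e=1}^k\lambda'_{je}(f_{je}-\chi_{s'_{je}})=0,
\end{equation}
\begin{equation}\label{eq:transversal}
\bigoplus_{e=1}^k\lambda'_{je}\left(xA_{je}\,K[x]_{<d}\right)=v^\perp,
\end{equation}
\begin{equation}\label{eq:determinants}
\delta_{j1}z_{j1}^n\Nm_{A_{j1}}(f_{j1})=\cdots=\delta_{jk}z_{jk}^n\Nm_{A_{jk}}(f_{jk})\neq 0.
\end{equation}
\end{prop}
\begin{proof}
Take a point of $Z$. Let $f_i$ be the common characteristic polynomial of $a_i$ and $a_i'$, and write $p_i=z_iA_i$ with $A_i$ monic. By Propositions \ref{prop:products} and \ref{prop:slice}, giving a point of $M_N(c)\times(M'_k)^{n-1}$ with $\chi_{a_i}=\chi_{a_i'}$ for all $i$ is the same as giving $s$, $s'$ and $f_i$ satisfying \eqref{eq:central} and \eqref{eq:outer}.

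Since $a_i'$ is cyclic and has the same characteristic polynomial as $a_i$, for any polynomial $p_i$ there is a unique matrix $b_i$ such that
\[
b_ia_i'=a_ib_i,\qquad b_iv=p_i(a_i)v.
\]
It sends $(a_i')^lv$ to $p_i(a_i)a_i^lv$ for all $l$. Using \eqref{eq:resultant}, we get
\[
\det b_i=\frac{D(a_i)}{D(a_i')}\det p_i(a_i)=\delta_iz_i^n\Nm_{f_i}(A_i)=(-1)^{nm}\delta_iz_i^n\Nm_{A_i}(f_i).
\]
So \eqref{eq:determinants} says exactly that $b_{j1},\ldots,b_{jk}$ are invertible and have equal determinants. It implies that $p_i$ is coprime to $f_i$.

In this case $b_i^{-1}v=p_i(a_i')^{-1}v$, and therefore
\[
W_i=A_i(a_i')^{-1}\Span(v,a_i'v,\ldots,(a_i')^mv).
\]
By Lemma \ref{lem:annihilator}, $W_i$ contains $v$ and $W_i^\perp=\lambda_i'(xA_iK[x]_{<d})$. Since $kd=\dim v^\perp$, condition \eqref{eq:transversal} holds if and only if $W_{j1}\cap\cdots\cap W_{jk}$ is the line spanned by $v$. Then $z_{jk}=1$ means that $w_j=v$. So the listed conditions are precisely those defining $Z$.
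\end{proof}

\section{Solving the equations}\label{sec:solving}

\subsection{Remainders}
From now on we impose the open condition $A_i(0)\neq 0$ for all $i$. For a given $s'$, let $\Phi_j\subset\CP^k$ be the space of solutions of \eqref{eq:outer}. Each $\lambda'_{je}$ is invertible, so $\Phi_j$ is an affine space of dimension
\[
(k-1)(n-1)=km.
\]
Its space of translations is
\[
\vec\Phi_j=\Big\{(q_1,\ldots,q_k)\in E^k\;:\;\sum_{e=1}^k\lambda'_{je}(q_e)=0\Big\}.
\]

\begin{lem}\label{lem:remainders}
Suppose \eqref{eq:transversal} holds. Then taking the remainders $r_{je}=f_{je}\bmod A_{je}$ is an isomorphism of affine spaces $\Phi_j\to(K[x]_{<m})^k$.
\end{lem}
\begin{proof}
The dimensions agree, so it suffices to check that the linear part is injective. Suppose $(q_e)\in\vec\Phi_j$ and $A_{je}$ divides $q_e$ for each $e$. Since $x$ divides $q_e$, $A_{je}(0)\neq 0$ and $\deg q_e\leq m+d$, we have $q_e\in xA_{je}K[x]_{<d}$. The sum in \eqref{eq:transversal} is direct, so all $q_e$ vanish.
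\end{proof}

So we can drop \eqref{eq:outer} and use the tuples $r_j=(r_{j1},\ldots,r_{jk})$ as coordinates instead of the $f_i$. Equation \eqref{eq:central} takes the form
\begin{equation}\label{eq:linear}
\sum_{j=1}^{n-1}Q_j(r_j)=\theta.
\end{equation}
Here the linear maps $Q_j:(K[x]_{<m})^k\to v^\perp$ and the covector $\theta\in v^\perp$ depend regularly on $(s,s',A)$, and on nothing else. Explicitly, $Q_j$ is the composition of the isomorphism $(K[x]_{<m})^k\cong\vec\Phi_j$ with the map
\[
\Lambda_j:\vec\Phi_j\to v^\perp,\qquad \Lambda_j(q_1,\ldots,q_k)=\sum_{e=1}^k\lambda_{je}(q_e).
\]
If $(f_i^0)_{i\in I}\in\prod_j\Phi_j$ denotes the unique point for which $A_i$ divides $f_i^0$ for all $i$, then
\begin{equation}\label{eq:theta}
\theta=-\sum_{i\in I}\lambda_i(f^0_i-\chi_{s_i}).
\end{equation}

\subsection{Scaling}
Restrict further to the open subset on which $\deg r_{jk}=m-1$ for all $j$. There we can write uniquely
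\[
r_j=t_j\rho_j,\qquad\rho_j=(\rho_{j1},\ldots,\rho_{jk}),
\]
where $t_j\in\Gm$ and $\rho_{jk}$ is monic of degree $m-1$. By \eqref{eq:resultant},
\[
\Nm_{A_{je}}(f_{je})=t_j^m\Nm_{A_{je}}(\rho_{je}).
\]
The exponent of $t_j$ does not depend on $e$. So $t_j$ cancels in \eqref{eq:determinants}, which becomes
\begin{equation}\label{eq:norms}
\delta_{je}z_{je}^n\Nm_{A_{je}}(\rho_{je})=\delta_{jk}\Nm_{A_{jk}}(\rho_{jk})\neq 0\qquad(1\leq e<k).
\end{equation}
The variables $t_1,\ldots,t_{n-1}$ now occur only in \eqref{eq:linear}, which reads
\begin{equation}\label{eq:square}
\sum_{j=1}^{n-1}t_j\,Q_j(\rho_j)=\theta.
\end{equation}
This is a system of $n-1$ linear equations in $n-1$ unknowns.

\subsection{Non-degeneracy}
Let $B$ be the variety of all tuples $(s,s',A,\rho)$, where $s\in S$, $s'\in S'$, the $A_i$ are monic of degree $m$, $\rho_i\in K[x]_{<m}$, and each $\rho_{jk}$ is monic of degree $m-1$. It is a non-empty open subset of an affine space. Let $\Omega\subset B$ be the open subset on which
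\begin{enumerate}
\item $A_i(0)\neq 0$ for all $i$, and \eqref{eq:transversal} holds for all $j$;
\item the covectors $Q_1(\rho_1),\ldots,Q_{n-1}(\rho_{n-1})$ form a basis of $v^\perp$, and all the coordinates of $\theta$ in this basis are non-zero;
\item all the pairs $(A_i,\rho_i)$ are regular.
\end{enumerate}

\begin{prop}\label{prop:nondegenerate}
The set $\Omega$ is not empty.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. Condition (3) defines a non-empty open subset of the irreducible variety $B$ by Lemma \ref{lem:euclid}. So it is enough to find a point satisfying (1) and (2). Pick any $s'\in S'$. The rest of the data is chosen in four steps.

Step 1. We choose $s$ so that all the maps $\Lambda_j$ are surjective. For $\xi\in v^\perp$, the tuple
\[
\left((\lambda'_{j1})^{-1}\xi,\,-(\lambda'_{j2})^{-1}\xi,\,0,\ldots,0\right)
\]
belongs to $\vec\Phi_j$. So, by Proposition \ref{prop:products}, it suffices to find $a\in M_N(c)$ such that for each $j$ the endomorphism
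\begin{equation}\label{eq:endomorphism}
\lambda_{a_{j1}}(\lambda'_{j1})^{-1}-\lambda_{a_{j2}}(\lambda'_{j2})^{-1}
\end{equation}
of $v^\perp$ is invertible. As $M_N(c)$ is irreducible, we can consider one $j$ at a time. Since $N\geq 3$, the projection $a\mapsto(a_{j1},a_{j2})\in G^2$ is dominant. So we only need \eqref{eq:endomorphism} to be invertible for some pair of cyclic matrices. Start with any pair and conjugate $a_{j1}$ by $\diag(\tau,\ldots,\tau,1)$. This multiplies $\varphi_{a_{j1}}$ by $\tau$, so it multiplies the first term of \eqref{eq:endomorphism} by $\tau^{-1}$. That term is invertible, so \eqref{eq:endomorphism} becomes invertible for all but finitely many $\tau$.

Step 2. We choose $(f_i^0)\in\prod_j\Phi_j$ such that each $f_i^0$ has $n$ distinct roots and the right hand side of \eqref{eq:theta} is non-zero. Since $k\geq 2$, each of the $k$ projections $\Phi_j\to\CP$ is surjective, so the first condition is open and non-empty. The second one is open and non-empty by Step 1.

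Step 3. We choose monic divisors $A_{je}$ of $f^0_{je}$ of degree $m$ satisfying \eqref{eq:transversal}. Suppose $A_{j1},\ldots,A_{j,e-1}$ have been chosen so that the sum $F$ of the corresponding $e-1$ subspaces in \eqref{eq:transversal} is direct. Let $F'=(\lambda'_{je})^{-1}(F)\subset E$. Then
\[
\dim F'=(e-1)d\leq m.
\]
Polynomials in $F'$ have degree less than $n$, so evaluation at the $n$ roots of $f^0_{je}$ is injective on $F'$. Therefore evaluation at some $m$ of these roots is already injective on $F'$. Let $A_{je}$ be the monic polynomial with these $m$ roots. Then $F'$ contains no non-zero multiple of $A_{je}$, so the sum of the first $e$ subspaces is direct. For $e=k$ its dimension is $n-1$, and we obtain \eqref{eq:transversal}. We also have $A_i(0)\neq 0$, because $f_i^0(0)\neq 0$.

Step 4. Now (1) holds. The maps $Q_j$ are surjective by Step 1, and $\theta\neq 0$ by Step 2 and \eqref{eq:theta}. The bases of $v^\perp$ in which all the coordinates of $\theta$ are non-zero form a non-empty open subset of $(v^\perp)^{n-1}$. So for general $r_1,\ldots,r_{n-1}\in(K[x]_{<m})^k$ the covectors $Q_j(r_j)$ form such a basis, and $\deg r_{jk}=m-1$. Dividing $r_j$ by the leading coefficient of $r_{jk}$ gives $\rho_j$ satisfying (2).
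\end{proof}

\subsection{Coordinates}
Let $\tilde\Omega$ be the variety whose points consist of a point of $\Omega$ and scalars $z_{je}\in\Gm$ for $e<k$ satisfying \eqref{eq:norms}. On $\Omega$ all the norms in \eqref{eq:norms} are non-zero, and the $z_{je}$ can be found by extracting $n$-th roots in $\bar K$. So $\tilde\Omega$ is not empty.

Over $\Omega$, the system \eqref{eq:square} has a unique solution, and the $t_j$ are invertible regular functions by Cramer's rule. Hence $\tilde\Omega$ is isomorphic to an open subset of $Z$. By Proposition \ref{prop:open subset}, it is isomorphic to an open subset of $R_g(c)$.

It remains to solve \eqref{eq:norms}. Introduce the coordinates of Lemma \ref{lem:euclid} for each pair $(A_i,\rho_i)$, and denote them by $\sigma_{i,l},\gamma_{i,l}$ for $1\leq l\leq m$. The normalization of $\rho_{jk}$ says that $\gamma_{jk,m}=1$. Equation \eqref{eq:norms} is equivalent to
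\[
\gamma_{je,1}=\frac{\delta_{jk}}{\delta_{je}}\;z_{je}^{-n}\;\prod_{l=1}^m\gamma_{jk,l}^{\,l}\;\prod_{l=2}^m\gamma_{je,l}^{\,-l}\qquad(1\leq e<k).
\]
None of the variables $\gamma_{je,1}$ with $e<k$ occurs on the right hand side of any of these equations, so we can eliminate all of them. Thus $\tilde\Omega$ is an open subset of the product of $S\times S'$, an affine space with coordinates $\sigma_{i,l}$, and a split torus whose coordinates are the $z_{je}$ and the remaining $\gamma_{i,l}$. This product is open in an affine space. Together with Proposition \ref{prop:irreducible}, this proves

\begin{thm}\label{thm:exact genus}
Let $n\geq 3$, let $k\geq 2$ divide $n-1$, and let $g=(k-1)(n-1)$. For any field $K$ and any $c\in\SL_n(K)$, the variety $R_g(c)$ is $K$-rational.
\end{thm}

As a check, we count the coordinates. The dimension of $S\times S'$ is
\[
\big(N-1+(n-1)(k-2)\big)(n^2-n)=(2g-1)(n^2-n).
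\]
The polynomials $A_i$ and $\rho_i$ contribute $2Nm-(n-1)=(2g-1)(n-1)$. The total is $(2g-1)(n^2-1)$, in agreement with Proposition \ref{prop:irreducible}.

\subsection{Larger genus}\label{ssec:larger genus}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\geq g_0=g_0(n)$. By Proposition \ref{prop:irreducible}, $R_g(c)$ is geometrically irreducible of the stated dimension. Project it to $G^{2(g-g_0)}$ by keeping the last $g-g_0$ pairs of matrices. The function field $K'$ of $G^{2(g-g_0)}$ is purely transcendental over $K$. The generic fiber of the projection is $R_{g_0}(c')$ over $K'$, where
\[
c'=c\,\Big(\prod_{i>g_0}[\alpha_i,\beta_i]\Big)^{-1}\in G(K').
\]
It is $K'$-rational by Theorem \ref{thm:exact genus}. So $R_g(c)$ is $K$-rational.
\end{proof}

\begin{rem}\label{rem:limits}
The numerical hypotheses enter in three places. The codimensions of $W_{j1},\ldots,W_{jk}$ must add up to $n-1$ for these subspaces to determine a line. They must be equal for $t_j$ to cancel in \eqref{eq:determinants}. Finally, \eqref{eq:square} requires $n-1$ scalars $t_j$, and each of them costs genus $k-1$. For $n=2$ the only possibility is $k=1$, $m=0$, and then there are no remainders to scale.
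\end{rem}

\section{Other groups}\label{sec:other}

\subsection{Attaching handles}
Let $\Delta$ be a finitely generated group and let $\omega\in\Delta$. Let $\Gamma$ be obtained from $\Delta$ by adjoining generators $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ and the single relation
\[
[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]=\omega.
\]
The restriction map $\Hom(\Gamma,G)\to\Hom(\Delta,G)$ is the base change of $\mu:G^{2g}\to G$ along evaluation at $\omega$. Suppose $n\geq 3$ and $g\geq g_0(n)$. By Proposition \ref{prop:irreducible}, this map is flat, hence open, and all its fibers are irreducible. So it induces a bijection on irreducible components. The fiber over the generic point of a component is rational over the residue field of that point by Theorem \ref{thm:main}. Giving the components their reduced structure, we obtain

\begin{thm}\label{thm:handles}
Let $n\geq 3$ and $g\geq g_0(n)$. The irreducible components of $\Hom(\Gamma,\SL_n)$ are the preimages of the irreducible components of $\Hom(\Delta,\SL_n)$. The preimage of a component $T$ is birational over $T$ to $T\times\BA^{(2g-1)(n^2-1)}$.
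\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:other}]
For (1), let $\Delta$ be the infinite cyclic group generated by $\omega$.

For (2), the connected sum of $2g_0(n)+l$ projective planes with $l\geq 1$ is also the connected sum of $\Sigma_{g_0(n)}$ and $l$ projective planes. So we take for $\Delta$ the free group on $y_1,\ldots,y_l$, with $\omega=y_1^2\cdots y_l^2$. Then $\Hom(\Delta,G)=G^l$ is rational.

For (3), $\Delta$ is a free product of finite cyclic groups. The components of $\Hom(\Delta,G)$ are products of semisimple conjugacy classes. Such a class is the quotient of $G$ by a Levi subgroup. It contains the product of the unipotent radicals of two opposite parabolic subgroups as an open subset, so it is rational.
\end{proof}

\subsection{Genus one}
For commuting matrices, Lemma \ref{lem:euclid} alone is sufficient. For $n=2$ and characteristic different from $2$, the following is \cite[Proposition 3.9]{BKS}.

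\begin{prop}\label{prop:torus}
For any field $K$ and any $n\geq 2$, the variety $R_1(\Id)$ is $K$-rational.
\end{prop}
\begin{proof}
Let $X$ be the scheme of commuting pairs $(a,b)$ in $\GL_n$. It is geometrically irreducible by \cite{MT}, \cite{Ger}. If $a$ is cyclic, then $b=p(a)$ for a unique $p\in K[x]_{<n}$. Let $X^0\subset X$ be the open subset on which $a$ is cyclic, $p=zA$ with $z\neq 0$ and $A$ monic of degree $n-1$, $A(0)\neq 0$, and the pair $(A,\chi_a\bmod A)$ is regular.

We first describe $X^0\cap R_1(\Id)$. By \eqref{eq:companion}, $a$ is given by $(h,f)\in P\times\CP$. No non-zero element of $E$ is divisible by $xA$, so $f\mapsto\rho=f\bmod A$ is an isomorphism $\CP\to K[x]_{<n-1}$. By Lemma \ref{lem:euclid}, the equation $\det b=1$ becomes
\[
z^n\gamma_1\gamma_2^2\cdots\gamma_{n-1}^{n-1}=1.
\]
Eliminating $\gamma_1$, we see that $X^0\cap R_1(\Id)$ is a non-empty open subset of an affine space.

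In particular, $X^0$ is non-empty, and hence dense in $X$. It is also stable under multiplying $a$ and $b$ by scalars. Multiplication by scalars gives a map $R_1(\Id)\times\Gm^2\to X$, which is the base change of the $n$-th power map of $\Gm^2$ along $(\det a,\det b)$. This map is flat, hence open, so the preimage of $X^0$ is dense. The preimage is $(X^0\cap R_1(\Id))\times\Gm^2$, so $X^0\cap R_1(\Id)$ is dense in $R_1(\Id)$. The same holds over $\bar K$, which gives geometric irreducibility.
\end{proof}

Corollary \ref{cor:rank 3} follows from Proposition \ref{prop:torus} for $g=1$ and from Theorem \ref{thm:main} for $g\geq 2$.

\begin{thebibliography}{RBKC96}

\bibitem[BKC97]{BC}
V.~V. Benyash-Krivets and V.~I. Chernousov, \emph{Representation varieties of the fundamental groups of non-orientable surfaces}, Sb. Math. \textbf{188} (1997), no.~7, 997--1039.

\bibitem[BKS25]{BKS}
T.~Bandman, B.~Kunyavski\u\i, and A.~N. Skorobogatov, \emph{Birational properties of word varieties}, arXiv:2504.15461 (2025).

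\bibitem[Ger61]{Ger}
M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem[Gro66]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV. \'Etude locale des sch\'emas et des morphismes de sch\'emas. III}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{28} (1966).

\bibitem[Li93]{Li}
J.~Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993), no.~3, 223--243.

\bibitem[LS05]{LS}
M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. \textbf{159} (2005), 317--367.

\bibitem[LW54]{LW}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Mel19]{Mel}
A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685 (2019).

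\bibitem[MT55]{MT}
T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property $L$. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem[RBKC96]{RBC}
A.~S. Rapinchuk, V.~V. Benyash-Krivetz, and V.~I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

\end{thebibliography}

\end{document}
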